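\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\ow}{\overline{w}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bb}{\pmb{b}}
\newcommand{\Cl}{\mathrm{Cliff}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title[The second Bergman coefficient of the spin$^c$ Dirac operator]
{A short computation of the second coefficient of the Bergman kernel
of the spin$^c$ Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

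\begin{abstract}
We give a short proof of the formula of Ma and Marinescu for the
coefficient $\bb_1$ in the expansion of the Bergman kernel of the spin$^c$
Dirac operator on a compact symplectic manifold. The trace of $\bb_1$ is
fixed by invariance and a dimension count on projective space. The other
components follow from the Dirac equation by integration by parts.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Dai, Liu and Ma \cite[Theorem 1.1]{DLM} proved that the Bergman kernel of the
spin$^c$ Dirac operator, twisted by the $p$-th power of a prequantum line
bundle, has an expansion $\bb_0p^n+\bb_1p^{n-1}+\cdots$ on the diagonal. Ma and
Marinescu \cite[Theorem 2.1]{MM06} determined $\bb_1$ for every compatible
almost complex structure and every auxiliary vector bundle. We give a new proof
of their formula, which is stated in the same generality as Theorem
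\ref{t:main} below.

The proof in \cite{MM06} expands the rescaled square of the Dirac operator to
second order in normal coordinates, and evaluates a six-term perturbation
formula on the eigenfunctions of a harmonic oscillator. One of the contributions
is taken from a separate computation for the Bochner Laplacian \cite{MM08}. The
same method was later applied on complex manifolds by Lu \cite{Lu} and by Puchol
and Zhu \cite{PZ}. For holomorphic sections there are short arguments: Charles
\cite{Ch} gave an elementary one, and Alexakis and Hirachi \cite[\S1.2]{AH}
obtain $\bb_1$ from invariant theory and the Riemann--Roch theorem. In that case
the Nijenhuis tensor vanishes and only forms of degree zero occur. For the
general formula we know of no earlier method other than that of \cite{MM06}.

Our proof has two parts. First, the trace of $\bb_1$ over the exterior algebra
is a combination of four invariants, and we find the four constants by counting
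polynomials on $\bC\bP^n$. This is the method of Gilkey \cite{Gi} and
Atiyah--Bott--Patodi \cite{ABP}. It turns into a proof the comparison with the
index that serves as a check in \cite{MM08}. Second, the part of positive degree
of a harmonic spinor is, to leading order, an explicit first derivative of its
part of degree zero. The Leibniz rule then gives the remaining components of
$\bb_1$. No Taylor expansion and no model kernel has to be computed.

The only fact about Bergman kernels that we quote is the diagonal expansion of
\cite{DLM}, which defines $\bb_1$ and says that it is some polynomial in the
curvatures. We also use the Lichnerowicz formula, Weyl's description of the
invariants of the unitary group, and the homotopy invariance of the index. We
use no result of \cite{MM06} or \cite{MM08}, nor the Atiyah--Singer theorem. The
existence of the expansion for mixed curvature, also treated in \cite{MM06},
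plays no role in Theorem \ref{t:main} and is not discussed here.

Section \ref{s1} contains the notation and some standard facts, with proofs.
The computation of $\bb_1$ occupies Section \ref{s2}.

\section{The spin$^c$ Dirac operator and the canonical connection}\label{s1}

We recall the expansion of the Bergman kernel in Section \ref{s1.1}. In Section
\ref{s1.2} we write the Dirac operator in terms of the connection which
preserves the degree of forms, and in Section \ref{s1.3} we deduce the basic
estimates for its kernel.

\subsection{The Bergman kernel}\label{s1.1}

Let $(X,\om)$ be a compact symplectic manifold of dimension $2n$. Let $L$ and
$E$ be a Hermitian line bundle and a Hermitian vector bundle, with Hermitian
connections of curvatures $R^L=-2\pi\sqrt{-1}\,\om$ and $R^E$. Let $J$ be a
compatible almost complex structure, and give $X$ the metric
$\langle\cdot,\cdot\rangle=\om(\cdot,J\cdot)$, extended $\bC$-bilinearly. This
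is the hypothesis $\mathbf{J}=J$ of \cite{MM06}. We write $\nabla^X$ for the
Levi-Civita connection, $R^{TX}$ for its curvature and $r^X$ for the scalar
curvature. Let $\{e_i\}$ and $\{w_j\}$ be orthonormal frames of $TX$ and
$T^{(1,0)}X$, and let $\{\ow^j\}$ be dual to $\{\ow_j\}$. Repeated indices are
summed.

Projecting $\nabla^X$ on $T^{(1,0)}X$ and on $T^{(0,1)}X$ gives the
\emph{canonical connection}
\begin{equation}\label{e:can}
\nabla=\nabla^X-A,\qquad A_U=\tfrac12J(\nabla^X_UJ).
\end{equation}
Let $T$ be its torsion, $R$ its curvature, and
$R^{\det}=\langle Rw_j,\ow_j\rangle$ the curvature of $\det T^{(1,0)}X$. The
induced connections on tensors with values in $L^p\otimes E$ are also denoted by
$\nabla$. The Clifford action on $\Lambda=\Lambda(T^{*(0,1)}X)$ is given by
$c(w_j)=\sqrt2\,\ow^j\wedge$ and $c(\ow_j)=-\sqrt2\,i_{\ow_j}$. The Clifford
connection and the spin$^c$ Dirac operator on $\Lambda\otimes L^p\otimes E$ are
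(cf.\ \cite[\S1.3]{MM07})
\begin{equation}\label{e:cliff}
\nabla^{\Cl}=\nabla+\tfrac14\langle Ae_i,e_j\rangle c(e_i)c(e_j),
\qquad D_p=c(e_i)\nabla^{\Cl}_{e_i}.
\end{equation}
Let $P_p(x,x')$ be the kernel, with respect to $dv_X=\om^n/n!$, of the
orthogonal projection onto $\Ker D_p$. Let $I$ be the projection of
$\Lambda\otimes E$ onto its degree zero part $\bC\otimes E$.

\begin{thm}[{\cite[Theorem 1.1]{DLM}}]\label{t:DLM}
There is a smooth section $\bb_1$ of $\End(\Lambda\otimes E)$ such that,
uniformly on $X$,
\begin{equation}\label{e:exp}
P_p(x,x)=p^nI+p^{n-1}\bb_1(x)+\cO(p^{n-2}).
\end{equation}
Moreover, $\bb_1(x)$ is a polynomial in $R^{TX}$, $R^{\det}$, $R^E$, $R^L$ and
their derivatives at $x$.
\end{thm}

The last assertion has its usual meaning. For given $n$ and rank of $E$, a
single polynomial map yields the matrix of $\bb_1(x)$ from the components of
these tensors and of their covariant derivatives, in any orthonormal bases of
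$T^{(1,0)}_xX$ and $E_x$. The statement in \cite{DLM} also involves the
eigenvalues of $\mathbf{J}$, which are constants here.

\subsection{Torsion and curvature}\label{s1.2}

The tensor $\langle(\nabla^X_UJ)V,W\rangle$ is skew in $V,W$, and its cyclic sum
is $d\om=0$. It vanishes when $V,W$ have opposite types, because $\nabla^X_UJ$
anticommutes with $J$. By the cyclic identity it then vanishes unless $U,V,W$
all have the same type. Its components are therefore the numbers
\begin{equation}\label{e:a}
a_{klm}=\langle(\nabla^X_{\ow_k}J)\ow_l,\ow_m\rangle=-a_{kml},
\qquad a_{klm}+a_{lmk}+a_{mkl}=0,
\end{equation}
and their conjugates. Thus $A_{\ow_k}w_l=0$ and
$A_{\ow_k}\ow_l=\frac{\sqrt{-1}}2a_{klm}w_m$. Set
\begin{equation}\label{e:theta}
\theta_k=\tfrac{\sqrt{-1}}4\,a_{klm}\,\ow^l\wedge\ow^m,\qquad
|\theta|^2=\sum_k|\theta_k|^2=\tfrac18\sum_{klm}|a_{klm}|^2
=\tfrac1{16}|\nabla^XJ|^2,
\end{equation}
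where $|\nabla^XJ|^2=\sum_{ij}|(\nabla^X_{e_i}J)e_j|^2$. From
$T(U,V)=A_VU-A_UV$ and \eqref{e:a} we get
\begin{equation}\label{e:T}
T(w_l,\ow_m)=0,\qquad T(\ow_l,\ow_m)=\theta_k(\ow_l,\ow_m)\,w_k.
\end{equation}

We abbreviate $\nabla_k=\nabla_{w_k}$ and $\nabla_{\bar k}=\nabla_{\ow_k}$.
Expressions such as $\nabla_k\nabla_{\bar l}u$ or $\nabla_k\theta_k$ always
denote components of covariant derivatives of tensors, so the frame is never
differentiated. Since $U\mapsto A_UV$ exchanges the types, it has trace zero.
Hence $\nabla$ and $\nabla^X$ define the same divergence, and integration by
parts turns $\nabla_k$ into $-\nabla_{\bar k}$.

Forms act on $\Lambda$ by exterior product, and a star denotes the adjoint. Then
\eqref{e:cliff} reads $\nabla^{\Cl}_{\ow_k}=\nabla_{\bar k}+\theta_k$ and
$\nabla^{\Cl}_{w_k}=\nabla_k-\theta_k^*$. As $\ow^k\wedge\theta_k=0$ by
\eqref{e:a}, we recover the well-known formula (cf.\ \cite{Ga})
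\begin{equation}\label{e:D}
D_p=\sqrt2\,(\db+\db^*),\qquad \db=\ow^k\wedge\nabla_{\bar k},\qquad
\db^*=-i_{\ow_k}\nabla_k .
\end{equation}

The first Bianchi identity says that the cyclic sums of $R(U,V)W$ and of
$(\nabla_UT)(V,W)+T(T(U,V),W)$ are equal. Applying it to $\ow_l,\ow_m,w_k$ and
separating the types gives
\begin{align}
R(\ow_l,\ow_m)w_k&=(\nabla_kT)(\ow_l,\ow_m),\label{e:B1}\\
R(w_k,\ow_l)\ow_m-R(w_k,\ow_m)\ow_l&=T(T(\ow_l,\ow_m),w_k).\label{e:B2}
\end{align}

\begin{lemma}\label{l:curv}
We have
\begin{gather}
\nabla_k\theta_k=(R^{\det})^{0,2}=\langle R^{TX}w_i,\ow_i\rangle^{0,2},
\label{e:ric}\\
2R^{\det}(w_j,\ow_j)=r^X+\tfrac14|\nabla^XJ|^2.\label{e:scal}
\end{gather}
\end{lemma}

\begin{proof}
The first equality is the trace of \eqref{e:B1}. For the second, write
$R^{TX}=R+d^\nabla A+A\wedge A$. The term $d^\nabla A$ exchanges the types, and
$[A_{\ow_l},A_{\ow_m}]w_i=0$.

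For \eqref{e:scal} take $p=0$ and $E=\bC$. The Lichnerowicz formula
\cite[Theorem 3.52]{BGV} is
\[
D_0^2=(\nabla^{\Cl})^*\nabla^{\Cl}+\tfrac14r^X
+\tfrac14R^{\det}(e_i,e_j)c(e_i)c(e_j).
\]
The section $1$ of $\Lambda$ has constant length, $D_01=0$ and
$|\nabla^{\Cl}1|^2=|\theta|^2$. The real part of the pointwise product of
$D_0^21$ with $1$ is therefore
$0=|\theta|^2+\frac14r^X-\frac12R^{\det}(w_j,\ow_j)$.
\end{proof}

Formula \eqref{e:scal} is the classical expression of the Hermitian scalar
curvature. Its link with the Lichnerowicz formula is also known; see for
instance \cite[Lemma 2.2]{Gh}.

\subsection{Estimates for harmonic spinors}\label{s1.3}

Put $\lambda=2\pi p$. On tensors with values in $L^p\otimes E$, let $R'$ be the
curvature of the factors other than $L^p$. By \eqref{e:T},
\begin{equation}\label{e:comm}
[\nabla_k,\nabla_{\bar l}]=\lambda\delta_{kl}+R'(w_k,\ow_l),\qquad
[\nabla_{\bar l},\nabla_{\bar m}]
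=R'(\ow_l,\ow_m)-\theta_k(\ow_l,\ow_m)\nabla_k .
\end{equation}
The conjugate formula for $[\nabla_l,\nabla_m]$ does not contain $\lambda$
either. Let $N=\ow^k\wedge i_{\ow_k}$ be multiplication by the degree, and set
\[
\Delta=-\nabla_k\nabla_{\bar k},\qquad H=\Delta+\lambda N.
\]
By \eqref{e:D} and \eqref{e:comm},
\[
\db\,\db^*+\db^*\db=H+\ow^l\wedge i_{\ow_k}R'(w_k,\ow_l),\qquad
\db^2=\tfrac12\ow^l\wedge\ow^m\wedge R'(\ow_l,\ow_m)-\theta_k\nabla_k .
\]
Adding these two operators and the adjoint of the second, we see that every
$s\in\Ker D_p$ satisfies
\begin{equation}\label{e:main}
Hs=\theta_k\nabla_ks-\theta_k^*\nabla_{\bar k}s-\Phi s,\qquad
\Phi I=(R^E)^{0,2}I,
\end{equation}
where $\Phi$ is an endomorphism of $\Lambda\otimes E$ independent of $p$.

Write $u=u_0+u_+$ with $u_0=Iu$, and let $\nabla''$ be the $(0,1)$-part of
$\nabla$. We denote the $L^2$ product and norm by $(\cdot,\cdot)$ and
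$\norm{\cdot}$. All constants below are independent of $p\geqslant1$. We have
$(\Delta u,u)=\norm{\nabla''u}^2$, and \eqref{e:comm} gives
$\norm{\nabla u}^2\leqslant2\norm{\nabla''u}^2+Cp\norm u^2$. Consequently
\begin{equation}\label{e:coer}
\norm{\nabla u}^2+p\norm u^2\leqslant C\,(Hu,u)\qquad\text{if }u_0=0.
\end{equation}
The first estimate and the vanishing statement in the next lemma go back to
\cite{BU,MM02}.

\begin{lemma}\label{l:est}
Uniformly for $s\in\Ker D_p$ with $\norm s=1$,
\begin{equation}\label{e:est}
\begin{gathered}
\norm{s_+}=\cO(p^{-1/2}),\qquad \norm{\nabla s_0}=\cO(p^{1/2}),\\
\norm{\nabla s_+}+\norm{\nabla''s_0}+\norm{\Delta s_0}=\cO(1).
\end{gathered}
\end{equation}
In particular, $D_p$ is injective on forms of odd degree for $p$ large.
\end{lemma}

\begin{proof}
Pair \eqref{e:main} with $s$ and integrate the term $\theta_k\nabla_ks$ by
parts. This gives
\[
\norm{\nabla''s}^2\leqslant(Hs,s)\leqslant C(\norm{\nabla''s}+1).
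\]
Hence $(Hs,s)=\norm{\nabla''s_0}^2+(Hs_+,s_+)$ is bounded. The bounds on
$s_+$, $\nabla s_+$ and $\nabla s_0$ follow from \eqref{e:coer} and the
inequality before it. Finally, the degree zero part of \eqref{e:main} is
$\Delta s_0=-I(\theta_k^*\nabla_{\bar k}s_++\Phi s)$.
\end{proof}

\section{The coefficient $\bb_1$}\label{s2}

The formula is stated in Section \ref{s2.1} and its trace is established in
Section \ref{s2.2}. In Section \ref{s2.3} we express $s_+$ through $s_0$, and in
Section \ref{s2.4} we deduce the other components.

\subsection{Main result}\label{s2.1}

\begin{thm}[Ma--Marinescu]\label{t:main}
The coefficient $\bb_1$ in \eqref{e:exp} is
\begin{equation}\label{e:b1}
\begin{split}
\bb_1={}&\frac1{8\pi}\Big[r^X+\frac14|\nabla^XJ|^2+4R^E(w_j,\ow_j)\Big]I
-\frac1{144\pi}\sum_{kl}|(\nabla^X_{w_k}J)w_l|^2\,I\\
&+\frac1{288\pi}\langle(\nabla^X_{\ow_k}J)\ow_l,\ow_m\rangle
\langle(\nabla^X_{w_k}J)w_i,w_j\rangle\,
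\ow^l\wedge\ow^m\,I\,i_{\ow_j}i_{\ow_i}\\
&-\frac1{8\pi}\Big(\frac13\langle R^{TX}w_i,\ow_i\rangle+R^E\Big)(\ow_l,\ow_m)\,
\ow^l\wedge\ow^m\,I\\
&+\frac1{8\pi}\Big(\frac13\langle R^{TX}w_i,\ow_i\rangle+R^E\Big)(w_l,w_m)\,
I\,i_{\ow_m}i_{\ow_l}.
\end{split}
\end{equation}
Its trace over $\Lambda$ is
\begin{equation}\label{e:trace}
\tr_\Lambda[\bb_1]
=\frac1{8\pi}\Big[r^X+\frac14|\nabla^XJ|^2+4R^E(w_j,\ow_j)\Big].
\end{equation}
\end{thm}

\subsection{The trace of $\bb_1$}\label{s2.2}

Put $\beta=\tr_\Lambda[\bb_1]$, a section of $\End(E)$. By \eqref{e:scal},
formula \eqref{e:trace} is equivalent to the following statement.

\begin{thm}\label{t:trace}
We have $\beta=\frac1{2\pi}\big(\frac12R^{\det}+R^E\big)(w_j,\ow_j)$.
\end{thm}

\begin{proof}
Fix $n$ and the rank $r$ of $E$.

\emph{Homogeneity.} Replace $L$ by $L^m$, so that $\om$ and the metric are
multiplied by $m$ and $w_j$ by $m^{-1/2}$. In the corresponding frames, $D_p$
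becomes $m^{-1/2}D_{mp}$ and $P_p(x,x)$ becomes $m^{-n}P_{mp}(x,x)$. Thus
$\beta$ is multiplied by $m^{-1}$. So are the components of $R^{TX}$, $R^{\det}$
and $R^E$. The components of $R^L=-2\pi\sqrt{-1}\langle J\cdot,\cdot\rangle$ are
absolute constants, and each derivative contributes a factor $m^{-1/2}$.

Compare the powers of $m$ in the polynomial of Theorem \ref{t:DLM}. It follows
that $\beta$ is the sum of a linear function of $R^{TX}$, $R^{\det}$, $R^E$,
$\nabla^X\nabla^XJ$ and a quadratic function of $\nabla^XJ$. Now substitute
$\nabla^X=\nabla+A$. Since $A$ and $\nabla^XJ$ are linear in $T$ by
\eqref{e:theta} and \eqref{e:T}, we obtain for $\beta$ a universal expression
which is the sum of a linear function of $R$, $R^E$, $\nabla T$ and a quadratic
function of $T$.

\emph{Invariance.} This expression is valid in all orthonormal frames, so we may
average it over $U(n)\times U(r)$. By Weyl's theorem \cite{W}, the invariant
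linear forms on tensors are spanned by the complete contractions which pair each
barred index with an unbarred one, and each index of $E$ with an index of $E^*$.
We list the possibilities.
\begin{itemize}
\item The three indices of $\langle T(\cdot,\cdot),\cdot\rangle$ have the same
type, so $\nabla T$ contributes nothing.
\item The contractions of $T\otimes T$ are multiples of $a_{klm}\ov{a_{klm}}$,
$a_{klm}\ov{a_{lmk}}$ and $a_{klm}\ov{a_{mkl}}$. By \eqref{e:a} the last two are
equal and the sum of the three is zero. All are thus multiples of $|\theta|^2$.
\item As $R$ preserves the types, it has two contractions,
$R^{\det}(w_j,\ow_j)$ and $\langle R(w_k,\ow_l)w_l,\ow_k\rangle$. By
\eqref{e:B2} they differ by a contraction of $T\otimes T$.
\item The tensor $R^E$ gives $R^E(w_j,\ow_j)$ and its trace over $E$.
\end{itemize}
Hence there are constants $\alpha_i$, depending only on $n$ and $r$, such that
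\begin{equation}\label{e:ansatz}
\beta=\frac1{2\pi}\big(\alpha_1R^{\det}+\alpha_2R^E
+\alpha_3\tr_E[R^E]\big)(w_j,\ow_j)+\alpha_4|\theta|^2 .
\end{equation}
We may take $\alpha_3=0$ if $r=1$, and $\alpha_4=0$ if $n=1$, since then
$\theta_1=0$.

\emph{The constants.} Let $X=\bC\bP^n$, $L=\mO(1)$ and
$E=\mO(k_1)\oplus\dots\oplus\mO(k_r)$, with their standard connections. Let $J$
be \emph{any} almost complex structure compatible with the Fubini--Study form
$\om$. These structures are the sections of a bundle with contractible fibre, so
$J$ can be deformed to the standard one. In particular
$c_1(T^{(1,0)}X)=(n+1)[\om]$.

The operator $D_p$ splits according to the summands of $E$. By Lemma
\ref{l:est}, for $p$ large the dimension of its kernel on the first summand is
the index of its even part there. This index does not change when $J$ is
deformed. For the standard $J$ it is the Euler characteristic of $\mO(p+k_1)$,
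namely
\[
\binom{p+k_1+n}{n}=\frac{p^n}{n!}
+\Big(\frac{n+1}2+k_1\Big)\frac{p^{n-1}}{(n-1)!}+\cO(p^{n-2}).
\]
The coefficient of $p^{n-1}$ is therefore the integral of the first diagonal
entry of $\beta$. For any line bundle $F$ with connection,
$\frac1{2\pi}\int_XR^F(w_j,\ow_j)\,dv_X=\int_Xc_1(F)\,\om^{n-1}/(n-1)!$. So
\eqref{e:ansatz} gives
\begin{equation}\label{e:count}
\alpha_1(n+1)+\alpha_2k_1+\alpha_3\sum_ik_i
+\alpha_4(n-1)!\int_X|\theta|^2dv_X=\frac{n+1}2+k_1 .
\end{equation}
For the standard $J$ the integral vanishes. As the $k_i$ are arbitrary, we get
$\alpha_1=\frac12$, $\alpha_2=1$ and $\alpha_3=0$.

For $n\geqslant2$, any $J$ with $T\neq0$ now gives $\alpha_4=0$. To find one,
prescribe $J\partial_{x_1}=e^{x_2}\partial_{y_1}$ and
$J\partial_{x_j}=\partial_{y_j}$ for $j\geqslant2$ on a small closed Darboux
ball, and extend $J$ to $X$. The bracket of the $(0,1)$-fields
$\partial_{x_2}+\sqrt{-1}\,\partial_{y_2}$ and
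$\partial_{x_1}+\sqrt{-1}\,e^{x_2}\partial_{y_1}$ is
$\sqrt{-1}\,e^{x_2}\partial_{y_1}$. It is not of type $(0,1)$, so $T\neq0$.
\end{proof}

\subsection{Harmonic spinors in positive degree}\label{s2.3}

The next result is a global counterpart of the first order perturbation term in
\cite[\S2.3]{MM06}. It accounts for all the factors $3$ in \eqref{e:b1}.

\begin{thm}\label{t:plus}
Uniformly for $s\in\Ker D_p$ with $\norm s=1$,
\begin{equation}\label{e:plus}
\Big\lVert s_+-\frac1{3\lambda}\,\theta_k\nabla_ks_0\Big\rVert=\cO(p^{-1}).
\end{equation}
\end{thm}

\begin{proof}
Put $\varphi=\theta_k\nabla_ks_0$. By \eqref{e:main} and \eqref{e:est},
$\norm{Hs_+-\varphi}=\cO(1)$. In
$\Delta\varphi=-\nabla_j\nabla_{\bar j}(\theta_k\nabla_ks_0)$, move
$\theta_k\nabla_k$ to the left by means of \eqref{e:comm}. Only the commutator
of $\nabla_{\bar j}$ with $\nabla_k$ involves $\lambda$, and this part of it
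contributes $\lambda\varphi$. Since $N\varphi=2\varphi$, we get
\[
H\varphi=3\lambda\varphi+\theta_k\nabla_k\Delta s_0+Qs_0,
\]
where $Qs_0$ is a linear combination of $s_0$, $\nabla s_0$ and
$\nabla\nabla s_0$ with smooth coefficients independent of $p$. Thus
$u=s_+-\varphi/(3\lambda)$ satisfies
\[
Hu=(Hs_+-\varphi)-\frac1{3\lambda}\big(\theta_k\nabla_k\Delta s_0+Qs_0\big).
\]
Pair this with $u$, and integrate the terms in $\nabla\Delta s_0$ and
$\nabla\nabla s_0$ once by parts. By \eqref{e:est} and \eqref{e:coer},
\begin{align*}
(Hu,u)&\leqslant C\norm u
+\frac Cp\big(\norm{\Delta s_0}+\norm{\nabla s_0}+1\big)
\big(\norm{\nabla u}+\norm u\big)\\
&\leqslant C'p^{-1/2}(Hu,u)^{1/2}.
\end{align*}
Hence $(Hu,u)=\cO(p^{-1})$, and \eqref{e:coer} gives $\norm u=\cO(p^{-1})$.
\end{proof}

\subsection{Computing the remaining components}\label{s2.4}

Let $S_1,\dots,S_{d_p}$ be an orthonormal basis of $\Ker D_p$. From now on $s$
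denotes the row $p^{-n/2}(S_1,\dots,S_{d_p})$. For rows $u=(u^i)$ and $v=(v^i)$
of sections, put
\[
\norm u^2=\sum_i\norm{u^i}^2,\qquad (uv^*)(x)=\sum_iu^i(x)\otimes v^i(x)^*.
\]
Since $d_p=\cO(p^n)$ by \eqref{e:exp}, the estimates \eqref{e:est} and
\eqref{e:plus} hold for the row $s$. The factor $L^p$ cancels in $uv^*$, which
is a section of the fixed bundle $\End(\Lambda\otimes E)$, or a tensor with
values in it if there are free indices. For sequences of such tensors, write
$F_p\sim G_p$ if $F_p-G_p\to0$ in the sense of distributions. This relation is
preserved by covariant differentiation. As $ss^*=p^{-n}P_p(x,x)$, the expansion
\eqref{e:exp} gives
\begin{equation}\label{e:lim}
s_0s_0^*\sim I,\qquad p\,s_+s_0^*\sim(1-I)\bb_1I,\qquad
p\,s_+s_+^*\sim(1-I)\bb_1(1-I).
\end{equation}

We shall use the inequality $\norm{uv^*}_{L^1}\leqslant\norm u\norm v$ and the
Leibniz rule
\begin{equation}\label{e:leib}
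\nabla_k(uv^*)=(\nabla_ku)v^*+u(\nabla_{\bar k}v)^*,\qquad
\nabla_{\bar k}(uv^*)=(\nabla_{\bar k}u)v^*+u(\nabla_kv)^*.
\end{equation}
They show that a derivative can be moved from one factor to the other when the
product is small: if $\norm u\norm v\to0$, then
\begin{equation}\label{e:move}
uv^*\sim0,\qquad(\nabla_ku)v^*\sim-u(\nabla_{\bar k}v)^*,\qquad
(\nabla_{\bar k}u)v^*\sim-u(\nabla_kv)^*.
\end{equation}
In each application below, the condition $\norm u\norm v\to0$ is read off from
\eqref{e:est}.

\medskip\noindent\emph{The block $(1-I)\bb_1(1-I)$.}
By \eqref{e:move} and \eqref{e:comm},
\begin{align*}
\lambda^{-1}(\nabla_ls_0)(\nabla_ks_0)^*
&\sim-\lambda^{-1}(\nabla_{\bar k}\nabla_ls_0)s_0^*
\sim\delta_{kl}I-\lambda^{-1}(\nabla_l\nabla_{\bar k}s_0)s_0^*\\
&\sim\delta_{kl}I+\lambda^{-1}(\nabla_{\bar k}s_0)(\nabla_{\bar l}s_0)^*
\sim\delta_{kl}I.
\end{align*}
Together with \eqref{e:plus}, this yields
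\begin{equation}\label{e:22}
p\,s_+s_+^*\sim\frac1{18\pi}\,\theta_kI\theta_k^*,\qquad
(\nabla_{\bar k}s_+)s_0^*\sim-s_+(\nabla_ks_0)^*\sim-\frac13\,\theta_kI .
\end{equation}
By \eqref{e:lim}, the first relation determines $(1-I)\bb_1(1-I)$.

\medskip\noindent\emph{The block $(1-I)\bb_1I$.}
Multiply \eqref{e:main} by $1-I$ on the left and by $s_0^*$ on the right:
\begin{equation}\label{e:prod}
\lambda Ns_+s_0^*=-(\Delta s_+)s_0^*+\theta_k(\nabla_ks)s_0^*
-(1-I)\theta_k^*(\nabla_{\bar k}s_+)s_0^*-(1-I)\Phi ss_0^* .
\end{equation}
We take the limit of the four terms on the right in turn.

By \eqref{e:move},
$(\nabla_{\bar k}s_+)(\nabla_{\bar k}s_0)^*\sim s_+(\Delta s_0)^*\sim0$. Hence
\eqref{e:leib}, \eqref{e:22} and \eqref{e:ric} give for the first term
\[
-(\Delta s_+)s_0^*\sim\nabla_k\big((\nabla_{\bar k}s_+)s_0^*\big)
\sim-\tfrac13(\nabla_k\theta_k)I=-\tfrac13(R^{\det})^{0,2}I .
\]

The second term tends to zero. Indeed,
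$(\nabla_ks_+)s_0^*\sim-s_+(\nabla_{\bar k}s_0)^*\sim0$. By \eqref{e:D}, the
degree one part of $D_ps=0$ says that
$\nabla_{\bar l}s_0=I\,i_{\ow_l}i_{\ow_k}\nabla_ks_+$, so
$(\nabla_{\bar l}s_0)s_0^*\sim0$ as well. Taking adjoints and using
$\nabla I=0$, we obtain
\[
(\nabla_ks_0)s_0^*=\nabla_k(s_0s_0^*)-s_0(\nabla_{\bar k}s_0)^*\sim0 .
\]

By \eqref{e:22} the third term tends to $\frac13(1-I)\theta_k^*\theta_kI$, which
is zero because $\theta_k^*\theta_k$ preserves the degree. The fourth tends to
$-(1-I)\Phi I=-(R^E)^{0,2}I$.

The left side of \eqref{e:prod} tends to $2\pi N(1-I)\bb_1I$. Since $N$ is
invertible in positive degree and equals $2$ on $(0,2)$-forms, we conclude that
\begin{equation}\label{e:20}
(1-I)\bb_1I=-\frac1{4\pi}\,\eta I,\qquad
\eta=\Big(R^E+\frac13R^{\det}\Big)^{0,2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $\bb_1$ is self-adjoint, $I\bb_1(1-I)$ is the adjoint of \eqref{e:20}. By
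\eqref{e:22}, the trace over $\Lambda$ of $(1-I)\bb_1(1-I)$ is
$|\theta|^2/(18\pi)$, and subtracting it from $\beta$ gives $I\bb_1I$.
Altogether,
\begin{equation}\label{e:final}
\bb_1=\beta I+\frac1{18\pi}\big(\theta_kI\theta_k^*-|\theta|^2I\big)
-\frac1{4\pi}\big(\eta I+I\eta^*\big).
\end{equation}
Theorem \ref{t:trace} and \eqref{e:scal} give \eqref{e:trace}. By
\eqref{e:theta},
\[
|\theta|^2=\tfrac18\sum_{kl}|(\nabla^X_{w_k}J)w_l|^2,\qquad
\theta_kI\theta_k^*=\tfrac1{16}\,a_{klm}\ov{a_{kij}}\;
\ow^l\wedge\ow^m\,I\,i_{\ow_j}i_{\ow_i},
\]
which gives the first two lines of \eqref{e:b1}. Finally, put
$\Omega=R^E+\frac13\langle R^{TX}w_i,\ow_i\rangle$. This form is skew-adjoint on
real vectors, so by \eqref{e:ric},
\[
\eta=\tfrac12\Omega(\ow_l,\ow_m)\,\ow^l\wedge\ow^m,\qquad
\eta^*=-\tfrac12\Omega(w_l,w_m)\,i_{\ow_m}i_{\ow_l}.
\]
Inserting these in \eqref{e:final} gives the last two lines of \eqref{e:b1}.
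\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} S.~Alexakis and K.~Hirachi, \emph{Integral K\"ahler invariants and
the Bergman kernel asymptotics for line bundles}, Adv. Math. \textbf{308}
(2017), 348--403; arXiv:1501.02463.

\bibitem{ABP} M.~Atiyah, R.~Bott and V.~K. Patodi, \emph{On the heat equation
and the index theorem}, Invent. Math. \textbf{19} (1973), 279--330.

\bibitem{BGV} N.~Berline, E.~Getzler and M.~Vergne, \emph{Heat kernels and Dirac
operators}, Springer, 1992.

\bibitem{BU} D.~Borthwick and A.~Uribe, \emph{Almost complex structures and
geometric quantization}, Math. Res. Lett. \textbf{3} (1996), 845--861.

\bibitem{Ch} L.~Charles, \emph{A note on the Bergman kernel}, C. R. Math. Acad.
Sci. Paris \textbf{353} (2015), 121--125.

\bibitem{DLM} X.~Dai, K.~Liu and X.~Ma, \emph{On the asymptotic expansion of
Bergman kernel}, J. Differential Geom. \textbf{72} (2006), 1--41;
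arXiv:math/0404494.

\bibitem{Ga} P.~Gauduchon, \emph{Hermitian connections and Dirac operators},
Boll. Un. Mat. Ital. B (7) \textbf{11} (1997), suppl., 257--288.

\bibitem{Gh} P.~Ghosh, \emph{Mass and rigidity in almost K\"ahler geometry},
arXiv:2603.08627.

\bibitem{Gi} P.~B. Gilkey, \emph{Curvature and the eigenvalues of the Laplacian
for elliptic complexes}, Adv. Math. \textbf{10} (1973), 344--382.

\bibitem{Lu} W.~Lu, \emph{The second coefficient of the asymptotic expansion of
the Bergman kernel of the Hodge-Dolbeault operator}, arXiv:1212.6034.

\bibitem{MM02} X.~Ma and G.~Marinescu, \emph{The spin$^c$ Dirac operator on high
tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.

\bibitem{MM06} X.~Ma and G.~Marinescu, \emph{The first coefficients of the
asymptotic expansion of the Bergman kernel of the spin$^c$ Dirac operator},
Internat. J. Math. \textbf{17} (2006), 737--759; arXiv:math/0511395.

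\bibitem{MM07} X.~Ma and G.~Marinescu, \emph{Holomorphic Morse inequalities and
Bergman kernels}, Progr. Math. 254, Birkh\"auser, 2007.

\bibitem{MM08} X.~Ma and G.~Marinescu, \emph{Generalized Bergman kernels on
symplectic manifolds}, Adv. Math. \textbf{217} (2008), 1756--1815.

\bibitem{PZ} M.~Puchol and J.~Zhu, \emph{The first terms in the expansion of the
Bergman kernel in higher degrees}, Pacific J. Math. \textbf{274} (2015),
373--403.

\bibitem{W} H.~Weyl, \emph{The classical groups}, Princeton University Press,
1939.

\end{thebibliography}

\end{document}
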